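\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\tilde O}

\title{Simple Compression of the Okamura-Seymour Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S=(s_1,\ldots,s_k)$ be consecutive vertices on a face of an unweighted undirected planar graph. The \emph{pattern} of a vertex records how the distance from it changes along $S$. In ISAAC'22, Mozes, Wallheimer and Weimann used cycles in the dual graph to reprove the Li-Parter bound $x=O(k^3)$ on the number of distinct patterns, and to encode the distances between $S$ and a terminal set $T$ in $\Ot(x+k+|T|)$ space. Fredslund-Hansen, Mozes and Weimann recently showed that $x=O(k^2)$.

We derive these results from one elementary fact: along a face, the difference of the distances from two fixed vertices crosses every level at most twice. This gives:\\
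(1) A proof of $x=O(k^2)$ by a direct injection, which needs no transformation of the graph, no VC-dimension and no trie.\\
(2) A short proof of the compression theorem, including its near-linear construction time and its $\Ot(k+|T|)$ bound for connected $T$. The encoding simply stores each distinct block of a pattern once.\\
(3) A further bound of $O(k\sqrt{|T|}+|T|)$ on the size of the same encoding.
\end{abstract}

\section{Introduction}

{\bf Planar metric compression.}
How much space is needed to record the distances among a set of terminals in a planar graph? With edge weights, one essentially has to write down the distance matrix or the graph~\cite{GPPR}. Without weights one can do better, and the optimal size is known up to logarithmic factors~\cite{AGMW}.

\paragraph{The Okamura-Seymour metric compression.}
In this variant we are given an unweighted undirected plane graph $G=(V,E)$ with $n$ vertices, a sequence $S=(s_1,\ldots,s_k)$ of $k\ge2$ consecutive vertices on a face, and a set $T\subseteq V$. The goal is a small encoding that reports the distance $d(v,s_i)$ for any $v\in T$ and any $i$. Encodings of near-linear size have long been known when $T$ lies on one face~\cite{AGMW} and when $T=V$~\cite{Klein05,EK}.

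\paragraph{Compression by patterns.}
For general $T$, Li and Parter~\cite{LP} initiated an approach based on \emph{patterns}. The pattern $p_v\in\{-1,0,1\}^{k-1}$ of a vertex $v$ is given by $p_v[i]=d(v,s_{i+1})-d(v,s_i)$, so that
\begin{equation}\label{eq:prefix}
d(v,s_i)=d(v,s_1)+p_v[1]+\cdots+p_v[i-1].
\end{equation}
Let $x$ be the number of distinct patterns in $G$. Li and Parter showed that $x=O(k^3)$. Mozes, Wallheimer and Weimann~\cite{MWW} gave a second proof of this bound (their Theorem~1) and a compression of size $\Ot(x+k+|T|)$ (their Theorem~3). They also found graphs with $x=\Omega(k^2)$. The matching upper bound was proved by Fredslund-Hansen, Mozes and Weimann~\cite{FMW}.

\paragraph{The previous proofs.}
All three papers are based on binary patterns, obtained by subdividing the edges. The Li-Parter count excludes an alternating configuration of four bits and applies Sauer's lemma~\cite{Sauer}. The count in~\cite{MWW} studies an arrangement of dual cycles, called bisectors, and bounds their crossings. The simplest proof of the quadratic bound that we know is that of~\cite{FMW}, who credit it to GPT 5.6-Sol. It makes the face simple, sorts the binary patterns into two classes by their number of ones, and counts the branching nodes in the trie of each class. A balancing argument around the face then produces the Li-Parter configuration whenever two branching nodes have the same depth and prefix sum. As noted in~\cite{FMW}, the bound also follows from work of Leclerc and Zelevinsky on weakly separated sets~\cite{LZ}.

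The compression in~\cite{MWW} starts by proving that bisectors are arc-disjoint, so that adjacent vertices have similar patterns. It extracts the bisectors from the dual tree maintained by Klein's algorithm~\cite{Klein05}. It then finds repeated patterns with random fingerprints, removes them from a spanning tree by rehanging subtrees, and feeds an Euler tour of the result to a persistent prefix-sum structure. Two of these steps have since been simplified. A short proof that adjacent patterns are similar appears in Rotbart and Weimann~\cite{RW}, and~\cite{FMW} replace the fingerprints by deterministic names.

\paragraph{Our results and technique.}
We work with distances in $G$ itself, rather than with bits in a subdivided graph. Both theorems of~\cite{MWW} mentioned above then follow quickly from Lemma~\ref{lem:level} below. We prove the first in its stronger, quadratic form.

\begin{theorem}\label{thm:count}
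The number of distinct patterns is at most $6(k-1)^2$.
\end{theorem}

The proof labels each pattern by four numbers, which describe where it parts from the pattern that follows it longest. Equal labels contradict Lemma~\ref{lem:level} at once. The same lemma gives the following.

\begin{lemma}\label{lem:adjacent}
If $uv$ is an edge, then $p_u$ and $p_v$ differ in at most four positions, and in at most two if $G$ is bipartite.
\end{lemma}

For the compression we halve the patterns recursively and store each distinct piece once. Space is measured in words of $O(\log n)$ bits.

\begin{theorem}\label{thm:compress}
The Okamura-Seymour metric has an encoding of size $O(k+x\log k+|T|)$ with query time $O(\log k)$, which can be built deterministically in $O(n\log^2 n)$ time. Its size is $O(k+|T|\log k)$ if $T$ induces a connected subgraph, and $O(k\log k+|T|)$ if $T$ lies on one face.
\end{theorem}

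This contains all of Theorem~3 of~\cite{MWW}. (Subdividing the edges, as is done there, cannot decrease $x$.) The proof uses no dual graph, fingerprints, tree surgery, Euler tour or separate persistent structure. Like~\cite{MWW}, we use Klein's algorithm to obtain near-linear construction time, but we only read its output. Nothing else in the paper depends on that algorithm.

Finally, applying Theorem~\ref{thm:count} to each piece improves the bound $\Ot(\min\{k^2+|T|,\,k|T|\})$ that follows from~\cite{MWW,FMW}. To our knowledge, the $k\sqrt{|T|}$ term is new.

\begin{theorem}\label{thm:sqrt}
The encoding of Theorem~\ref{thm:compress} has size $O(\min\{k^2,\,k\sqrt{|T|}\}+|T|)$.
\end{theorem}

Several ingredients are not ours. Lemma~\ref{lem:level} is the familiar connectivity of additively weighted Voronoi cells (see, e.g.,~\cite{Cabello}). It is close to the planarity argument of~\cite{LP}, and~\cite{RW} prove it in the same way for an edge of a bipartite graph. The idea of identifying a branching by its position and prefix sum is due to~\cite{FMW}, whose constant is better than ours. Naming a string by the names of its halves goes back to~\cite{KMR} and is applied to patterns in~\cite{FMW}. Our updates are the usual path copying (see~\cite{DSST}). What we add is the direct injection, the observation that the table of names can serve as the entire encoding, and a two-vertex gadget that makes bisectors unnecessary.

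\section{Preliminaries}

The graph $G$ is simple and connected, and is given with its embedding. A \emph{facial sequence} $w_1,\ldots,w_m$ is a contiguous part of the boundary walk of a face that goes around the face at most once. Vertices may repeat. Thus $S$ is a facial sequence, and $k=O(n)$.

We use a standard consequence of the Jordan curve theorem: \emph{if $a<b<c<e$, then every $w_a$-to-$w_c$ path shares a vertex with every $w_b$-to-$w_e$ path.} Indeed, join a new vertex $z$ inside the face to the four occurrences. The first path and $z$ form a closed curve, and the edges $zw_b$ and $zw_e$ leave $z$ on opposite sides of it.

For vertices $u,v,w$, write $\delta_{uv}(w)=d(u,w)-d(v,w)$. By the definition of patterns,
\begin{equation}\label{eq:diff}
p_u[i]-p_v[i]=\delta_{uv}(s_{i+1})-\delta_{uv}(s_i).
\end{equation}

For the construction time we need the following result.

\begin{theorem}[Klein~\cite{Klein05}; see also~\cite{Klein26}]\label{thm:klein}
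Let $H$ be a simple connected plane graph with $N$ vertices and positive edge lengths, and let $r_0,r_1,\ldots$ be the boundary walk of a face. In $O(N\log N)$ time, one can compute a shortest-path tree rooted at $r_0$ and a list of $O(N)$ parent changes that turn it, in succession, into shortest-path trees rooted at $r_1,r_2,\ldots$.
\end{theorem}

\section{A Level-Based Approach to the Okamura-Seymour Compression}

Section~\ref{sec:levels} contains the planarity argument and the proof of Lemma~\ref{lem:adjacent}. Sections~\ref{sec:compress} and~\ref{sec:count} prove Theorems~\ref{thm:compress} and~\ref{thm:count}, and can be read in either order.

\subsection{Levels}\label{sec:levels}

A \emph{level} is a number $t\in\mathbb Z+\frac12$. An integer sequence \emph{crosses} $t$ whenever two consecutive terms lie on opposite sides of $t$.

\begin{lemma}\label{lem:level}
For any vertices $u,v$ and any facial sequence $w_1,\ldots,w_m$, the sequence $\delta_{uv}(w_1),\ldots,\delta_{uv}(w_m)$ crosses each level at most twice.
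\end{lemma}

\begin{proof}
When $w$ takes one step along a shortest path to $u$, the distance $d(u,w)$ drops by one and $d(v,w)$ drops by at most one, so $\delta_{uv}(w)$ does not increase. Hence every vertex of the set $\{w:\delta_{uv}(w)<t\}$ is joined to $u$ within that set. Symmetrically, every vertex of $\{w:\delta_{uv}(w)>t\}$ is joined to $v$ within that set. Three crossings of $t$ would give four vertices along the face that alternate between these two disjoint connected sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adjacent}]
If $uv$ is an edge, then $\delta_{uv}$ takes values in $\{-1,0,1\}$, so each change of its value crosses $-\frac12$ or $\frac12$. It therefore changes at most four times along any facial sequence. If $G$ is bipartite, the value $0$ does not occur, so each change crosses both levels and there are at most two changes. Now apply~\eqref{eq:diff}.
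\end{proof}

\subsection{A proof of Theorem~\ref{thm:compress}}\label{sec:compress}

\paragraph{The encoding.}
Halve the interval $[1,k-1]$ recursively down to single positions, and call all the resulting intervals \emph{blocks}. There are fewer than $2k$ blocks, and each position lies in $O(\log k)$ of them. Let $p_v[B]$ be the restriction of $p_v$ to a block $B$.

We store one \emph{record} for every distinct pair $(B,p_v[B])$ with $v\in T$. The record holds the sum of the entries of $p_v[B]$ and, if $|B|>1$, pointers to the records of its two halves. For each $v\in T$ we also store $d(v,s_1)$ and a pointer to the record of the whole pattern $p_v$.

By~\eqref{eq:prefix}, a query $(v,s_i)$ with $i>1$ asks for a prefix sum of $p_v$. Descend from the record of $p_v$ to position $i-1$, adding the sum of the left half whenever the descent turns right, and finally add the entry reached. This takes $O(\log k)$ time.

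\paragraph{The size.}
Let $U\supseteq T$ induce a connected subgraph whose vertices have $x_U$ distinct patterns. We claim that there are $O(k+x_U\log k)$ records, even if we store those of all of $U$.

Order $U$ so that every vertex but the first has an earlier neighbor. The first vertex contributes fewer than $2k$ records. A vertex whose pattern has already appeared contributes none. Any other vertex $v$ has an earlier neighbor $u$, and by Lemma~\ref{lem:adjacent} we have $p_v[B]=p_u[B]$ for all but $O(\log k)$ blocks $B$. So $v$ contributes $O(\log k)$ new records, and the claim follows.

Taking $U=V$ gives the general bound, and taking $U=T$ gives the bound for connected $T$. If $T$ lies on one face, let $U$ be the vertex set of that face. As $w$ walks around it, each entry $p_w[i]=\delta_{s_{i+1}s_i}(w)$ changes at most four times, by the proof of Lemma~\ref{lem:adjacent}. Hence $x_U\le4k$.

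\paragraph{The construction.}
We first list the nonzero entries of $p_u-p_v$ for every edge $uv$. For each ordered pair $(u,v)$ of adjacent vertices, add a vertex $z_{uv}$, joined to $u$ by an edge of length $1$ and to $v$ by an edge of length $\frac12$. Draw $z_{uv}$ and $z_{vu}$ alongside the edge $uv$, one on each side. The new graph is plane, has $O(n)$ vertices, and still has $s_1,\ldots,s_k$ in order on a face. The detours have length $\frac32$, so the original distances are unchanged.

In any shortest-path tree rooted at $s_i$, the parent of $z_{uv}$ is $u$ if $d(u,s_i)<d(v,s_i)$, and is $v$ otherwise. Thus the parents of $z_{uv}$ and $z_{vu}$ determine $\delta_{uv}(s_i)$. Replay the $O(n)$ parent changes given by Theorem~\ref{thm:klein}. On reaching the root $s_{i+1}$, inspect only the new vertices whose parent was changed since the root $s_i$. By~\eqref{eq:diff}, this yields all the lists in $O(n\log n)$ total time.

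We now create the records of all vertices, in the order of a breadth-first search from $s_1$. This search also gives $p_{s_1}$ and all the distances $d(v,s_1)$. To avoid duplicates, keep the records in a balanced search tree. The key of a record is its block together with its two pointers, or with its entry if the block is a single position. By induction on the length of the block, equal keys mean equal pairs $(B,p_v[B])$.

Create the records of $s_1$ bottom-up. For a later vertex $v$ with parent $u$ in the search, descend from the record of $p_u$ to the at most four positions where $p_v$ differs. On the way back up, find or create the record of $v$ for each of the $O(\log k)$ blocks visited. All other blocks keep the records of $u$. This costs $O(\log k\log n)$ time per vertex. Finally, discard the search tree and all records not reachable from $T$. The total time is $O(n\log^2n)$. \qed

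\subsection{A proof of Theorem~\ref{thm:count}}\label{sec:count}

Call $h_v(i)=d(v,s_i)-d(v,s_1)$, for $1\le i\le k$, the \emph{profile} of $v$. By~\eqref{eq:prefix}, counting patterns is the same as counting profiles. A profile starts at $0$ and changes by at most one in each step. Since $h_u(i)-h_v(i)=\delta_{uv}(s_i)-\delta_{uv}(s_1)$, Lemma~\ref{lem:level} says that the difference of two profiles crosses each level at most twice.

We may assume that there are at least two profiles. For each profile $h$, choose a profile $g\ne h$ that agrees with $h$ on as long a prefix $1,\ldots,j$ as possible, and give $h$ the label
\[
\bigl(\,j,\ h(j),\ h(j+1),\ g(j+1)\,\bigr).
\]
For a given $j$ there are at most $2j-1$ choices of $h(j)$, and then six choices of the last two entries, which are distinct. So there are at most $\sum_{j=1}^{k-1}6(2j-1)=6(k-1)^2$ labels.

Suppose that two profiles $h\neq h'$, with chosen profiles $g$ and $g'$, receive the same label. Then $h$ and $h'$ agree at $1$, $j$ and $j+1$, so by the maximality of $j$ they differ at some $a$ with $1<a<j$. Exchanging $h$ and $h'$ if necessary, we may assume that $h(a)-h'(a)$ has the same sign as $h(j+1)-g(j+1)$, a nonzero number that depends only on the label. Since $g'$ agrees with $h'$ up to $j$ and with $g$ at $j+1$, the values of $h-g'$ at the positions $1<a<j<j+1$ are
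\[
0,\qquad h(a)-h'(a),\qquad 0,\qquad h(j+1)-g(j+1).
\]
Thus $h-g'$ crosses $\frac12$ or $-\frac12$ at least three times, a contradiction. Distinct profiles therefore have distinct labels. \qed

\section{An $O(k\sqrt{|T|}+|T|)$ Bound on the Encoding}

Theorem~\ref{thm:count} holds for every facial sequence, so we can apply it to each block separately.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
If $B$ is a block of length $L$, then $p_v[B]$ is the pattern of $v$ with respect to a facial sequence of $L+1$ vertices. So $B$ has at most $\min\{|T|,6L^2\}$ records. At depth $\ell$ of the recursion there are at most $2^\ell$ blocks, each of length at most $2k/2^\ell$. Together they have at most
\[
\min\bigl\{\,2^\ell|T|,\ 24k^2/2^\ell\,\bigr\}
\]
records. Summing the second term over all $\ell$ gives $O(k^2)$. Summing the first term when $2^\ell\le k/\sqrt{|T|}$, and the second otherwise, gives two geometric series of total $O(k\sqrt{|T|})$. The terminals take another $O(|T|)$ words.
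\end{proof}

\section{Conclusions}

The number of patterns and the size of their encoding are both governed by Lemma~\ref{lem:level}. For arbitrary pairs of vertices it gives the quadratic count, and for adjacent pairs it gives the compression. We leave two questions open. Is the term $k\sqrt{|T|}$ necessary when $|T|$ lies well between $1$ and $k^2$? And can the differences between adjacent patterns be listed in near-linear time by an argument as short as the others here, without Theorem~\ref{thm:klein}?

\end{document}
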